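\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Spectral Multipliers and Poisson Bounds]{Spectral Multipliers for Heat Kernels with Polynomial Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal order of smoothness in H\"ormander's multiplier theorem for self-adjoint operators whose heat kernels satisfy only Poisson bounds. Suppose that the space is doubling of dimension $n$ and that the heat kernel decays like the power $-n-\alpha$ of the distance. Then a scale invariant H\"older condition on $F$ of order greater than $n/(2\min(\alpha,1))$ implies that $F(L)$ is of weak type $(1,1)$, and an order greater than $n|1/p-1/2|/\min(\alpha,1)$ implies that it is bounded on $L^p$. No regularity of the kernel and no estimate for complex times is assumed. The theorem applies to jump operators on fractals, to fractional Schr\"odinger operators, and to Dirichlet-to-Neumann operators of rough domains. Neither order can be lowered. For $\alpha<1$ the counterexample is a jump operator on $\R^n$ whose kernel is uniformly as close as we please, in ratio, to that of the fractional Laplacian.
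\end{abstract}

\maketitle

\section{Introduction}

This paper determines how smooth a function $F$ has to be for $F(L)$ to be bounded on $L^p$, when $L$ is a non-negative self-adjoint operator whose heat kernel decays only like a power of the distance. The examples we have in mind are generators of jump processes on $\R^n$ and on fractals, fractional Schr\"odinger operators, and Dirichlet-to-Neumann operators. On a space of dimension $n$ their heat kernels are dominated by $t^{-n/m}(1+t^{-1/m}d(x,y))^{-n-\alpha}$ for some $m,\alpha>0$. Such estimates are called Poisson bounds. We prove that the critical order of smoothness for this class of operators is
\[
\frac{n}{\min(\alpha,1)}\left|\frac1p-\frac12\right|.
\]
Thus H\"ormander's classical threshold $n/2$ survives under Poisson bounds if and only if $\alpha\ge1$.

When the heat kernel satisfies Gaussian or sub-Gaussian bounds, Duong, Ouhabaz and Sikora \cite{DOS} proved that any order greater than $n/2$ is enough. Under Poisson bounds the corresponding problem has had only partial answers. Duong and Robinson \cite{DR} obtained a functional calculus for holomorphic $F$. Hebisch \cite{Heb} allowed finite smoothness, but of an order far above $n/2$, and Merz \cite{Merz1} applied his theorem to fractional Hardy operators. Kriegler \cite{Kr} reached the order $n/2$ by assuming precise Poisson bounds for all complex times in the right half-plane. Chen, Ouhabaz, Sikora and Yan \cite{COSY} use iterated commutators and need $\alpha>[n/2]+1$, which excludes the jump operators on $\R^n$ for $n\ge2$. In the related setting of matrices with polynomial off-diagonal decay, Shin and Sun \cite{SS} gave polynomial bounds for inverses and powers, in which the quantity $\min(\alpha,1)$ already appears. We know of no earlier result that reaches the order $n/2$ from real-time Poisson bounds with $\alpha=1$, and of no earlier example in which that order fails.

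Our starting point is the method by which Ionescu, Rogers and Strichartz \cite{IRS} estimate the kernels of pseudo-differential operators on fractals, and which also underlies \cite{DOS}. One cuts the symbol into dyadic pieces, factors a heat operator out of each piece, and expands what is left in a Fourier integral. The damped oscillating kernels that result are controlled by a Phragm\'en-Lindel\"of argument in the time variable. For power decay this last step degenerates as the time approaches the imaginary axis (see \cite{Merz2}). We keep the scheme, but apply the Phragm\'en-Lindel\"of principle in another variable, namely the size of a non-self-adjoint perturbation of the heat operator.

Section \ref{sec:background} lists our hypotheses. In Section \ref{sec:weights} we produce the perturbation by conjugating the heat operator with a weight, in the manner of Combes and Thomas \cite{CT} and Davies \cite{Dav}. The weight grows just fast enough for its reciprocal to be square integrable. The main observation is that, for this weight, the contribution of the long jumps is dominated by a kernel of rank one. A single commutator is therefore sufficient, however small $\alpha$ is.

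In Section \ref{sec:kernels} we deduce integral and pointwise estimates for the kernels of compactly supported multipliers. They give bounds for Bochner-Riesz means and for the Schr\"odinger group, and Poisson bounds for complex times. The multiplier theorem, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}, where we also describe the applications.

Section \ref{sec:sharp} shows that the order is optimal. For $\alpha<1$ we change the jump kernel of $(-\Delta)^{\alpha/2}$ slightly, so that its symbol becomes constant on an open set. We then couple eigenfunctions that live on successive dyadic scales. The idea of passing through successive scales is borrowed from a state transfer protocol for free particles with long-range hopping \cite{Tran}. We do not decide what happens exactly at the critical order.

\section{Background}\label{sec:background}

Let $(X,d)$ be a metric space with a Borel measure $\mu$, and write $V(x,r)$ for the measure of the ball $B(x,r)$. We assume that $0<V(x,r)<\infty$ and that, for some $n>0$,
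\begin{equation}\label{eq:doubling}
V(x,\lambda r)\le C\lambda^nV(x,r)\quad\text{for all }x\in X,\ r>0,\ \lambda\ge1.
\end{equation}
Fix $\alpha>0$, and set $\alpha_*=\min(\alpha,1)$ and
\[
P_r(x,y)=\frac{1}{V(x,r+d(x,y))}\left(\frac{r}{r+d(x,y)}\right)^{\alpha}.
\]
Let $L$ be a non-negative self-adjoint operator on $L^2(\mu)$. We assume that $e^{-tL}$ has a measurable Hermitian kernel $h_t$ and that, for some $m>0$,
\begin{equation}\label{eq:poisson}
|h_t(x,y)|\le CP_{t^{1/m}}(x,y)\quad\text{for all }t>0\text{ and }x,y\in X.
\end{equation}
The kernel need not be positive or continuous. By \eqref{eq:doubling}, the estimate \eqref{eq:poisson} follows from the more familiar bound by $CV(x,t^{1/m})^{-1}(1+t^{-1/m}d(x,y))^{-n-\alpha}$. Gaussian and sub-Gaussian estimates imply it for every $\alpha$.

The notation $a\lesssim b$ means that $a\le Cb$, where $C$ depends only on the constants in \eqref{eq:doubling} and \eqref{eq:poisson} and on the exponents and cutoff functions that have been fixed. We write $a\sim b$ when the inequality holds in both directions. The doubling condition gives $P_r(x,y)\sim P_r(y,x)$ and, for $0<r\le\rho$,
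\begin{gather}
P_r\lesssim(\rho/r)^nP_\rho,\qquad P_\rho\le(\rho/r)^\alpha P_r,\label{eq:compare}\\
P_r(x,y)\lesssim(r/\rho)^\alpha P_\rho(x,y)\quad\text{if }d(x,y)\ge\rho/2.\label{eq:far}
\end{gather}
The set of $x$ with $2^jr\le r+d(x,y)<2^{j+1}r$ contributes at most $C2^{-j\alpha}$ to the integral of $P_r(\cdot,y)$. Hence, for $R\ge0$ and $0<\kappa<\alpha$,
\begin{equation}\label{eq:tails}
\int_{d(x,y)\ge R}P_r(x,y)\,d\mu(x)\lesssim\Bigl(1+\frac Rr\Bigr)^{-\alpha},\qquad
\int P_r(x,y)\,d(x,y)^\kappa\,d\mu(x)\lesssim r^\kappa.
\end{equation}

Choose a smooth even function $\eta$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\varphi(\lambda)=\eta(\lambda)-\eta(2\lambda)$ for $\lambda>0$, and $\varphi(\lambda)=0$ otherwise. Let $\varphi_0$ be a smooth function supported in $[-\frac12,2]$ that agrees with $\eta$ on $[0,\infty)$. Then
\begin{equation}\label{eq:partition}
\sum_{j\in\mathbb{Z}}\varphi(2^{-j}\lambda)=1\quad(\lambda>0),\qquad
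\varphi_0(\lambda)+\sum_{j\ge1}\varphi(2^{-j}\lambda)=1\quad(\lambda\ge0).
\end{equation}
For $s>0$ we denote the usual H\"older space on $\R$ by $C^s$. If $G\in C^s$, we define its Littlewood-Paley pieces by $\widehat G_0=\eta\widehat G$ and $\widehat G_k(\xi)=\varphi(2^{-k}|\xi|)\widehat G(\xi)$ for $k\ge1$. Then $\widehat G_k$ is supported in $[-2^{k+1},2^{k+1}]$, and
\begin{equation}\label{eq:LP}
G=\sum_{k\ge0}G_k,\qquad\|G_k\|_\infty\lesssim2^{-ks}\|G\|_{C^s}.
\end{equation}

\section{Band-limited symbols and weights}\label{sec:weights}

In this section we show that a function of $e^{-tL}$ with bounded Fourier support acts boundedly on certain weighted $L^2$ spaces. The bound involves only the supremum of the function.

\begin{defn}
For $\tau>0$ let $\B_\tau$ be the class of functions $g(\lambda)=\int_{-\tau}^{\tau}e^{i\xi\lambda}\gamma(\xi)\,d\xi$ with $\gamma\in L^1$, and let $\|g\|_\infty$ be the supremum of $|g|$ on $\R$. For a bounded operator $T$ on a Hilbert space we set $g(T)=\int_{-\tau}^{\tau}e^{i\xi T}\gamma(\xi)\,d\xi$.
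\end{defn}

This definition commutes with similarities, and agrees with the spectral theorem when $T$ is self-adjoint. The first lemma is a variant of the operator Bernstein inequality (see \cite{AP}). Up to a constant it also follows from the theorem of Crouzeix and Delyon on strips \cite{CD}.

\begin{lem}\label{lem:PL}
If $A$ and $B$ are bounded operators, $A$ is self-adjoint, and $g\in\B_\tau$, then
\[
\|g(A+B)\|\le e^{\tau\|B\|}\|g\|_\infty.
\]
\end{lem}

\begin{proof}
Write $A+B=S_1+iS_2$ with $S_1,S_2$ self-adjoint, so that $b:=\|S_2\|\le\|B\|$. For $\zeta\in\mathbb{C}$, differentiating $\|e^{i\xi(S_1+\zeta S_2)}f\|^2$ in $\xi$ shows that
\[
\|e^{i\xi(S_1+\zeta S_2)}\|\le e^{b|\xi||\im\zeta|}.
\]
Given unit vectors $f$ and $f'$, the entire function
\[
\Phi(\zeta)=e^{i\tau b\zeta}\langle g(S_1+\zeta S_2)f,f'\rangle
\]
is therefore bounded by $\|\gamma\|_1$ on the closed upper half-plane. For real $\zeta$ the operator $S_1+\zeta S_2$ is self-adjoint, so $|\Phi(\zeta)|\le\|g\|_\infty$. The Phragm\'en-Lindel\"of principle gives $|\Phi(i)|\le\|g\|_\infty$, which proves the lemma.
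\end{proof}

Next we define the weights. They depend on a length $\rho>0$, which we suppress from the notation. All implied constants are independent of $\rho$.

\begin{defn}
For $o\in X$ let $\ell_o(x)=\rho+d(x,o)$ and $w_o(x)=\Psi_o(\ell_o(x))$, where
\[
\Psi_o(R)=\Bigl(\frac R\rho\Bigr)^{\alpha/2}\Bigl(\int_R^{2R}V(o,u)\,\frac{du}u\Bigr)^{1/2}.
\]
An \emph{admissible weight at scale $\rho$} is a function of the form $w_o$ or $w_o/w_{o'}$.
\end{defn}

The integral in the definition is comparable to $V(o,R)$. Thus
\begin{equation}\label{eq:wP}
w_o(x)^{-2}\sim P_\rho(x,o),\qquad\text{and so}\qquad\|w_o^{-1}\|_2\lesssim1.
\end{equation}

\begin{lem}\label{lem:dichotomy}
Let $o,x,y\in X$.
\begin{enumerate}
\item[(a)] If $d(x,y)\le\ell_o(y)/2$, then $|w_o(x)/w_o(y)-1|\lesssim\min(1,d(x,y)/\rho)$.
\item[(b)] If $d(x,y)>\ell_o(y)/2$, then $d(x,y)>\rho/2$ and $w_o(x)\lesssim P_\rho(x,y)^{-1/2}$.
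\end{enumerate}
\end{lem}

\begin{proof}
The integral that appears in $\Psi_o$ has derivative $(V(o,2R)-V(o,R))/R$ almost everywhere. Hence $0\le R\Psi_o'(R)/\Psi_o(R)\lesssim1$. In case (a) we have $|\ell_o(x)/\ell_o(y)-1|\le d(x,y)/\ell_o(y)\le\frac12$, and it follows that
\[
|\log w_o(x)-\log w_o(y)|\lesssim d(x,y)/\ell_o(y)\le\min(1,d(x,y)/\rho).
\]
In case (b) the first assertion holds because $\ell_o\ge\rho$. Moreover $\ell_o(x)\le\ell_o(y)+d(x,y)<3d(x,y)$. Therefore $w_o(x)^2\sim V(x,\ell_o(x))(\ell_o(x)/\rho)^\alpha\lesssim P_\rho(x,y)^{-1}$.
\end{proof}

For the rest of this section we fix an exponent $\kappa$ with $0<\kappa<\alpha_*$.

\begin{lem}\label{lem:commutator}
Let $0<r\le\rho$ and let $W$ be an admissible weight at scale $\rho$. The integral operator with kernel
\[
k(x,y)=P_r(x,y)\left|\frac{W(x)}{W(y)}-1\right|
\]
is bounded on $L^2(\mu)$, with norm $\lesssim(r/\rho)^\kappa$.
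\end{lem}

\begin{proof}
Suppose first that $W=w_o/w_{o'}$. Then $W(x)/W(y)=uu'$, where
\[
u=\frac{w_o(x)}{w_o(y)},\qquad u'=\frac{w_{o'}(y)}{w_{o'}(x)}.
\]
Call $u$ regular if $d(x,y)\le\ell_o(y)/2$, and call $u'$ regular if $d(x,y)\le\ell_{o'}(x)/2$. By Lemma \ref{lem:dichotomy}(a), a regular factor is bounded. If both factors are regular, then
\[
|uu'-1|\lesssim\min(1,d(x,y)/\rho)\le(d(x,y)/\rho)^\kappa.
\]

In the remaining cases $d(x,y)>\rho/2$. We then use $|uu'-1|\le1+uu'$, together with $1\lesssim(d(x,y)/\rho)^\kappa$ and \eqref{eq:far}. It remains to estimate $P_\rho(x,y)uu'$, which we do by Lemma \ref{lem:dichotomy}(b).

If only $u$ is irregular, then $P_\rho(x,y)\lesssim w_o(x)^{-2}$, and so
\[
P_\rho(x,y)uu'\lesssim w_o(x)^{-1}w_o(y)^{-1}.
\]
If only $u'$ is irregular, the same bound holds with $o'$ in place of $o$. If both are irregular, then $P_\rho(x,y)w_o(x)w_{o'}(y)\lesssim1$, and so
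\[
P_\rho(x,y)uu'\lesssim w_{o'}(x)^{-1}w_o(y)^{-1}.
\]
With $q=w_o^{-1}+w_{o'}^{-1}$ we have shown that, for all $x$ and $y$,
\begin{equation}\label{eq:rankone}
k(x,y)\lesssim P_r(x,y)\Bigl(\frac{d(x,y)}\rho\Bigr)^\kappa+\Bigl(\frac r\rho\Bigr)^\alpha q(x)q(y).
\end{equation}
If $W=w_o$, we take $u'=1$ and regard it as regular. The same argument gives \eqref{eq:rankone} with $q=w_o^{-1}$.

By \eqref{eq:tails} and Schur's test, the first kernel on the right of \eqref{eq:rankone} defines an operator of norm $\lesssim(r/\rho)^\kappa$. The second has rank one, and its norm is $(r/\rho)^\alpha\|q\|_2^2\lesssim(r/\rho)^\kappa$ by \eqref{eq:wP}.
\end{proof}

\begin{prop}\label{prop:weighted}
Let $t>0$ and $\tau\ge1$, and set
\begin{equation}\label{eq:scales}
A=e^{-tL},\qquad r=t^{1/m},\qquad\rho=r\tau^{1/\kappa}.
\end{equation}
If $g\in\B_\tau$, $W$ is an admissible weight at scale $\rho$, and both $f$ and $Wf$ belong to $L^2(\mu)$, then
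\[
\|Wg(A)f\|_2\lesssim\|g\|_\infty\|Wf\|_2.
\]
\end{prop}

\begin{proof}
For $N>1$ let $W_N=\min(N,\max(W,1/N))$. The ratio $W_N(x)/W_N(y)$ lies between $1$ and $W(x)/W(y)$. The operator $B=W_NAW_N^{-1}-A$ has the kernel $h_t(x,y)(W_N(x)/W_N(y)-1)$. By \eqref{eq:poisson} and Lemma \ref{lem:commutator}, we obtain $\|B\|\lesssim(r/\rho)^\kappa=1/\tau$, uniformly in $N$. Lemma \ref{lem:PL} now gives
\[
\|W_Ng(A)W_N^{-1}\|=\|g(A+B)\|\lesssim\|g\|_\infty.
\]
Apply this to $W_Nf$ and let $N\to\infty$. We may use Fatou's lemma on the left and, since $W_N\le W+1$, dominated convergence on the right.
\end{proof}

\section{Kernel estimates}\label{sec:kernels}

The main result of this section is Theorem \ref{thm:kernel}, which bounds the kernel of $F(tL)$ for compactly supported $F$. We first treat band-limited functions of the heat operator.

Note that $h_t(\cdot,y)\in L^2(\mu)$, with norm $\lesssim V(y,t^{1/m})^{-1/2}$. Hence, if $A=e^{-tL}$ and $g$ is a bounded Borel function, the operators $g(A)A$ and $Ag(A)A$ are given, on $L^2$ functions of bounded support, by the kernels
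\[
K^{(1)}_g(x,y)=\bigl(g(A)h_t(\cdot,y)\bigr)(x),\qquad
K^{(2)}_g(x,y)=\langle g(A)h_t(\cdot,y),h_t(\cdot,x)\rangle.
\]

\begin{lem}\label{lem:kernel}
Let $0<\kappa<\alpha_*$ and $\tau\ge1$, let $A,r,\rho$ be as in \eqref{eq:scales}, and let $g\in\B_\tau$. Then, for all $R\ge0$,
\begin{align}
\int_{d(x,y)\ge R}|K^{(1)}_g(x,y)|\,d\mu(x)&\lesssim\tau^{\frac{n}{2\kappa}}\Bigl(1+\frac R\rho\Bigr)^{-\alpha/2}\|g\|_\infty,\label{eq:K1}\\
|K^{(2)}_g(x,y)|&\lesssim\tau^{\frac{n+\alpha}{\kappa}}P_r(x,y)\|g\|_\infty.\label{eq:K2}
\end{align}
\end{lem}

\begin{proof}
We use the weights at scale $\rho$. By \eqref{eq:wP}, \eqref{eq:compare} and \eqref{eq:tails},
\begin{equation}\label{eq:source}
\|w_yP_r(\cdot,y)\|_2^2\lesssim\int\frac{P_r(x,y)^2}{P_\rho(x,y)}\,d\mu(x)\lesssim(\rho/r)^n.
\end{equation}
Proposition \ref{prop:weighted} then gives $\|w_yK^{(1)}_g(\cdot,y)\|_2\lesssim(\rho/r)^{n/2}\|g\|_\infty$. The integral of $w_y^{-2}$ over $\{d(x,y)\ge R\}$ is $\lesssim(1+R/\rho)^{-\alpha}$ by \eqref{eq:wP} and \eqref{eq:tails}. The Cauchy-Schwarz inequality yields \eqref{eq:K1}.

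To prove \eqref{eq:K2}, fix $x$ and $y$ and take $W=w_y/w_x$. For $a\in X$ we apply Lemma \ref{lem:dichotomy}, with base point $x$, to the pair $(y,a)$. In case (a) we have $w_x(y)\lesssim w_x(a)$. In case (b) we have $w_x(y)\lesssim w_y(a)$ by \eqref{eq:wP}, and $P_r(a,y)\lesssim w_y(a)^{-2}$ by \eqref{eq:far}. In either case
\[
W(a)P_r(a,y)\lesssim\frac1{w_x(y)}\Bigl(w_y(a)P_r(a,y)+\frac1{w_x(a)}\Bigr).
\]
From \eqref{eq:source} and \eqref{eq:wP} we conclude that
\[
\|Wh_t(\cdot,y)\|_2\lesssim(\rho/r)^{n/2}P_\rho(x,y)^{1/2}.
\]
Exchanging $x$ and $y$ gives the same bound for $\|W^{-1}h_t(\cdot,x)\|_2$. By Proposition \ref{prop:weighted},
\[
|K^{(2)}_g(x,y)|\le\|Wg(A)h_t(\cdot,y)\|_2\,\|W^{-1}h_t(\cdot,x)\|_2\lesssim(\rho/r)^nP_\rho(x,y)\|g\|_\infty.
\]
The second inequality in \eqref{eq:compare} completes the proof.
\end{proof}

\begin{thm}\label{thm:kernel}
Let $F\in C^s$ be supported in $[-2,2]$, let $t>0$, and let $K$ be the kernel of $F(tL)$.
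\begin{enumerate}
\item[(a)] If $s>n/(2\alpha_*)$, there is $\epsilon=\epsilon(s,n,\alpha)>0$ such that, for all $R\ge0$,
\[
\int_{d(x,y)\ge R}|K(x,y)|\,d\mu(x)\lesssim\bigl(1+Rt^{-1/m}\bigr)^{-\epsilon}\|F\|_{C^s}.
\]
In particular $\|F(tL)\|_{L^1\to L^1}\lesssim\|F\|_{C^s}$.
\item[(b)] If $s>(n+\alpha)/\alpha_*$, then $|K(x,y)|\lesssim P_{t^{1/m}}(x,y)\|F\|_{C^s}$.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{Heb}, we regard $F(tL)$ as a function of $A=e^{-tL}$. For (a), let $G(u)=u^{-1}F(-\log u)$ for $u>0$, and $G(u)=0$ otherwise. Then $G$ is supported in $[e^{-2},e^2]$, we have $\|G\|_{C^s}\lesssim\|F\|_{C^s}$, and $F(tL)=G(A)A$. Since $G$ is integrable, its piece $G_k$ belongs to $\B_\tau$ with $\tau=2^{k+1}$. By \eqref{eq:LP}, $K(\cdot,y)=\sum_kK^{(1)}_{G_k}(\cdot,y)$ in $L^2(\mu)$.

Choose $\kappa<\alpha_*$ and $0<\epsilon\le\alpha/2$ with $(n/2+\epsilon)/\kappa<s$. In the notation \eqref{eq:scales},
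\[
(1+R/\rho)^{-\alpha/2}\le(1+R/\rho)^{-\epsilon}\le\tau^{\epsilon/\kappa}(1+R/r)^{-\epsilon}.
\]
Therefore \eqref{eq:K1} and \eqref{eq:LP} bound the integral in (a) by a constant times
\[
\sum_{k\ge0}2^{k(n/2+\epsilon)/\kappa}\,2^{-ks}(1+R/r)^{-\epsilon}\|F\|_{C^s},
\]
and the series converges.

For (b), let $G(u)=u^{-2}F(-\log u)$, so that $F(tL)=AG(A)A$. Choose $\kappa<\alpha_*$ with $(n+\alpha)/\kappa<s$, and sum \eqref{eq:K2} over the pieces $G_k$ in the same way.
\end{proof}

\begin{cor}\label{cor:groups}
Let $s>n/(2\alpha_*)$. For $t>0$, $u\in\R$ and $\re z>0$,
\begin{gather*}
\|(I-tL)_+^s\|_{L^1\to L^1}\lesssim1,\qquad
\|e^{iuL}(I+L)^{-s}\|_{L^1\to L^1}\lesssim(1+|u|)^s,\\
\|e^{-zL}\|_{L^1\to L^1}\lesssim(|z|/\re z)^s.
\end{gather*}
If $s>(n+\alpha)/\alpha_*$, then the kernel of $e^{-zL}$ satisfies
\[
|h_z(x,y)|\lesssim(|z|/\re z)^sP_{(\re z)^{1/m}}(x,y).
\]
\end{cor}

\begin{proof}
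Take $s'$ with $n/(2\alpha_*)<s'<s$. The function $\varphi_0(\lambda)(1-\lambda)_+^s$ belongs to $C^{s'}$, and this gives the first estimate.

For the other estimates we use the second partition in \eqref{eq:partition}. Write $\varphi_j=\varphi$ for $j\ge1$. Then $e^{iuL}(I+L)^{-s}=\sum_{j\ge0}F_j(2^{-j}L)$, where
\[
F_j(\lambda)=\varphi_j(\lambda)e^{iu2^j\lambda}(1+2^j\lambda)^{-s},\qquad
\|F_j\|_{C^{s'}}\lesssim2^{-j(s-s')}(1+|u|)^{s'}.
\]
Similarly, with $t=\re z$, we have $e^{-zL}=\sum_{j\ge0}F_j(2^{-j}tL)$, where now
\[
F_j(\lambda)=\varphi_j(\lambda)e^{-2^jz\lambda/t},\qquad
\|F_j\|_{C^s}\lesssim e^{-2^{j-1}}(2^j|z|/t)^s.
\]
The $L^1$ bounds follow by summing Theorem \ref{thm:kernel}(a). The pointwise bound follows by summing Theorem \ref{thm:kernel}(b), since $P_{(2^{-j}t)^{1/m}}\lesssim2^{jn/m}P_{t^{1/m}}$ by \eqref{eq:compare}.
\end{proof}

\section{The multiplier theorem}\label{sec:main}

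We now remove the restriction on the support of the multiplier.

\begin{defn}
For a function $F:[0,\infty)\to\mathbb{C}$ and $s>0$, let
\[
\|F\|_{(s)}=|F(0)|+\|F\circ\exp\|_{C^s}.
\]
\end{defn}

The second term is equivalent to $\sup_{t>0}\|\varphi(\cdot)F(t\,\cdot)\|_{C^s}$, which is the usual way to write the scale invariant H\"older condition.

\begin{thm}\label{thm:main}
Assume \eqref{eq:doubling} and \eqref{eq:poisson}, and let $\|F\|_{(s)}<\infty$.
\begin{enumerate}
\item[(a)] If $s>\dfrac{n}{2\min(\alpha,1)}$, then $F(L)$ is of weak type $(1,1)$.
\item[(b)] If $1<p<\infty$ and $s>\dfrac{n}{\min(\alpha,1)}\left|\dfrac1p-\dfrac12\right|$, then $F(L)$ is bounded on $L^p(\mu)$.
\end{enumerate}
In both cases the norm is $\lesssim\|F\|_{(s)}$.
\end{thm}

\begin{proof}
After subtracting a constant and normalizing, we may assume that $F(0)=0$ and $\|F\|_{(s)}=1$.

For (a) we use the Calder\'on-Zygmund argument of Duong and McIntosh \cite{DM}. We give the details, because \eqref{eq:poisson} is weaker than their hypothesis. We first claim that if $b\in L^2(\mu)$ is supported in a ball $B$ of radius $t^{1/m}$, then
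\begin{equation}\label{eq:hormander}
\int_{X\setminus2B}|F(L)(I-e^{-tL})b|\,d\mu\lesssim\|b\|_1.
\end{equation}
By \eqref{eq:partition}, $F(L)(I-e^{-tL})b=\sum_{j\in\mathbb{Z}}F_j(2^{-j}L)b$ in $L^2(\mu)$, where
\[
F_j(\lambda)=\varphi(\lambda)F(2^j\lambda)(1-e^{-2^jt\lambda}),\qquad\|F_j\|_{C^s}\lesssim\min(1,2^jt).
\]
Theorem \ref{thm:kernel}(a), with $R=t^{1/m}$, bounds the left side of \eqref{eq:hormander} by a constant times
\[
\sum_{j\in\mathbb{Z}}\min(1,2^jt)\bigl(1+(2^jt)^{1/m}\bigr)^{-\epsilon}\|b\|_1\lesssim\|b\|_1.
\]
This proves the claim.

Let $f\in L^1\cap L^2$ and $\lambda>0$. We must show that $\mu\{|F(L)f|>\lambda\}\lesssim\|f\|_1/\lambda$. This is trivial if $\mu(X)\lesssim\|f\|_1/\lambda$. Otherwise we take a Calder\'on-Zygmund decomposition \cite[Chapter III]{CW}. It consists of balls $B_i$ with bounded overlap and disjoint sets $E_i\subset B_i$ such that, with $b_i=f1_{E_i}$ and $f_0=f-\sum_ib_i$,
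\[
|f_0|\lesssim\lambda\ \text{a.e.},\qquad\|b_i\|_1\lesssim\lambda\mu(B_i),\qquad\sum_i\mu(B_i)\lesssim\|f\|_1/\lambda.
\]
In particular $\|f_0\|_2^2\lesssim\lambda\|f\|_1$.

Let $t_i^{1/m}$ be the radius of $B_i$, and let $M$ be the uncentered maximal operator. Splitting \eqref{eq:poisson} into dyadic annuli shows that $|e^{-t_iL}v|\lesssim\inf_{B_i}Mv$ on $B_i$, for all $v\in L^2(\mu)$. For a finite set $I$ of indices it follows that
\[
\Bigl|\Bigl\langle\sum_{i\in I}e^{-t_iL}b_i,v\Bigr\rangle\Bigr|\lesssim\lambda\sum_{i\in I}\int_{B_i}Mv\,d\mu\lesssim\lambda\Bigl(\sum_{i\in I}\mu(B_i)\Bigr)^{1/2}\|v\|_2.
\]
Thus $f_1=\sum_ie^{-t_iL}b_i$ converges in $L^2(\mu)$, and $\|f_1\|_2^2\lesssim\lambda\|f\|_1$. We can now write
\[
F(L)f=F(L)(f_0+f_1)+\sum_iF(L)(I-e^{-t_iL})b_i.
\]
The first term has squared $L^2$ norm $\lesssim\lambda\|f\|_1$. By \eqref{eq:hormander}, the second has $L^1$ norm $\lesssim\|f\|_1$ on the complement of $\bigcup_i2B_i$, and that union has measure $\lesssim\|f\|_1/\lambda$. Chebyshev's inequality proves (a).

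For (b), by duality and the spectral theorem we may assume $1<p<2$. Choose $s_1>n/(2\alpha_*)$ and $1<p_1<p$, and define $\theta$ by $1/p=(1-\theta)/2+\theta/p_1$. Since $\theta\to2(1/p-1/2)$ as $p_1\to1$, we can make these choices so that $\theta s_1<s$.

Apply \eqref{eq:LP} to $G=F\circ\exp$. Set $F^k=G_k\circ\log$ on $(0,\infty)$ and $F^k(0)=0$. Then $\|F^k\|_\infty\lesssim2^{-ks}$, and Bernstein's inequality gives $\|F^k\|_{(s_1)}\lesssim2^{k(s_1-s)}$. The first of these bounds controls $F^k(L)$ on $L^2$. By (a) and the Marcinkiewicz theorem, the second controls it on $L^{p_1}$. The Riesz-Thorin theorem yields
\[
\|F^k(L)\|_{L^p\to L^p}\lesssim2^{-k(s-\theta s_1)},
\]
and we sum over $k$.
\end{proof}

\begin{rem}\label{rem:subsets}
The results remain true if $L$ acts on $L^2(\Omega)$ for a measurable set $\Omega\subset X$, and \eqref{eq:poisson} holds on $\Omega\times\Omega$ with the volumes computed in $X$. One extends $e^{-tL}$ and $F(L)$ by zero and repeats the proofs.
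\end{rem}

\begin{example}\label{ex:stable}
Let $X$ be $\R^n$, or a compact Ahlfors $n$-regular subset of a Euclidean space, such as the Sierpinski gasket or carpet. Let $0<\alpha<2$, and let $L$ be the operator of the form
\[
\iint|f(x)-f(y)|^2\frac{a(x,y)}{|x-y|^{n+\alpha}}\,d\mu(x)\,d\mu(y),
\]
where $a$ is symmetric, measurable, and bounded above and away from zero. Chen and Kumagai \cite{CK} proved that
\[
h_t(x,y)\sim\min\bigl(t^{-n/\alpha},t|x-y|^{-n-\alpha}\bigr)\quad\text{for }0<t\le1.
\]
On $\R^n$ this extends to all $t$ by scaling. On a compact set, $h_t\le\sup h_1$ for $t\ge1$. Thus \eqref{eq:poisson} holds with $m=\alpha$. Theorem \ref{thm:main}(a) applies for $s>n/2$ if $\alpha\ge1$, and for $s>n/(2\alpha)$ if $\alpha<1$.
\end{example}

\begin{example}
Let $0<\alpha<2$ and $L=(-\Delta)^{\alpha/2}+U$ on $\R^n$, where $U\ge0$ is locally integrable. The heat kernel of $L$ is dominated by that of $(-\Delta)^{\alpha/2}$, so the same orders are sufficient. This includes the Hardy operators with $U=c|x|^{-\alpha}$, for $c\ge0$ and $\alpha<n$, that are studied in \cite{Merz1}. By Remark \ref{rem:subsets}, the conclusion also holds for the fractional Laplacian with Dirichlet conditions outside an arbitrary open set.
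\end{example}

\begin{example}
Let $X$ be the boundary of a bounded connected domain of class $C^{1+\beta}$ in $\R^{n+1}$, with $\beta>0$, and let $L$ be the Dirichlet-to-Neumann operator. Ter Elst and Ouhabaz \cite{EO} proved that
\[
|h_t(x,y)|\lesssim\min(t,1)^{-n}\bigl(1+|x-y|/t\bigr)^{-n-1}\quad\text{for all }t>0.
\]
This is \eqref{eq:poisson} with $m=\alpha=1$. Hence $F(L)$ is of weak type $(1,1)$ whenever $\|F\|_{(s)}<\infty$ for some $s>n/2$. The threshold is the same as the one that \cite{SeSo} provides for smooth boundaries, where $L$ is a classical pseudo-differential operator.
\end{example}

\section{Sharpness of the order}\label{sec:sharp}

In this last section $X=\R^n$ with Lebesgue measure, and $p'$ is the exponent conjugate to $p$. For $\alpha\ge1$ the orders in Theorem \ref{thm:main} are the classical ones, and the following well known example shows that they are needed (see \cite{SW}).

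\begin{example}
The operator $-\Delta$ satisfies \eqref{eq:poisson} for every $\alpha$. The multiplier $F(\lambda)=\lambda^{iu}$ has $\|F\|_{(s)}\lesssim|u|^s$ for $|u|\ge1$. Let $f\ne0$ have a smooth Fourier transform that is compactly supported away from the origin. The Hessian of $\log|\xi|$ is nondegenerate, so stationary phase gives $\|(-\Delta)^{iu}f\|_\infty\lesssim|u|^{-n/2}$. The $L^2$ norm is preserved, and H\"older's inequality then shows that $\|(-\Delta)^{iu}f\|_p\gtrsim|u|^{n(1/p-1/2)}$ for $1<p<2$. Hence the bounds of Theorem \ref{thm:main} fail below the stated orders when $\alpha\ge1$.
\end{example}

For $\alpha<1$, the operator $(-\Delta)^{\alpha/2}$ still has the classical threshold $n/2$, since it is a power of $-\Delta$. We show that this property is destroyed by arbitrarily small changes of its jump kernel. Let $c=c(n,\alpha)$ be the constant for which the form \eqref{eq:form} below, with $a=1$, is that of $(-\Delta)^{\alpha/2}$.

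\begin{thm}\label{thm:sharp}
Let $0<\alpha<1$ and $0<\varepsilon<1$. There is a continuous symmetric function $a$ on $\R^n\times\R^n$, with $|a-1|\le\varepsilon$, such that the operator $L$ of the form
\begin{equation}\label{eq:form}
\frac c2\iint|f(x)-f(y)|^2\frac{a(x,y)}{|x-y|^{n+\alpha}}\,dx\,dy,\qquad f\in H^{\alpha/2}(\R^n),
\end{equation}
has the following properties.
\begin{enumerate}
\item[(a)] It satisfies \eqref{eq:poisson} with $m=\alpha$.
\item[(b)] If $1<p<\infty$ and $0<s<\frac n\alpha|\frac1p-\frac12|$, there is $F\in C^s$ supported in $[\frac12,2]$ such that $F(L)$ is not bounded on $L^p$.
\item[(c)] If $0<s<\frac n{2\alpha}$, there is $F\in C^s$ supported in $[\frac12,2]$ such that $F(L)$ is not of weak type $(1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
We construct $L$ as $(-\Delta)^{\alpha/2}+T_0+T_1$. The operators $T_0$ and $T_1$ depend on a small number $0<\delta<\frac14$, and the implied constants do not.

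First we flatten the symbol. Fix a unit vector $\xi_0$, and a real radial $\chi\in C_c^\infty(B(0,2))$ that equals $1$ on $B(0,1)$. Let $T_0$ be the Fourier multiplier with the real even symbol
\[
\sigma(\xi)=(1-|\xi|^\alpha)\Bigl(\chi\Bigl(\frac{\xi-\xi_0}\delta\Bigr)+\chi\Bigl(\frac{\xi+\xi_0}\delta\Bigr)\Bigr).
\]
Then $|\xi|^\alpha+\sigma(\xi)=1$ on the balls $B(\pm\xi_0,\delta)$. The support of $\sigma$ has measure $\lesssim\delta^n$, and $|\partial^\beta\sigma|\lesssim\delta^{1-|\beta|}$ for each multi-index $\beta$. The kernel of $T_0$ therefore satisfies
\begin{equation}\label{eq:T0}
|T_0(x,y)|\lesssim\delta^{n+1}(1+\delta|x-y|)^{-n-1}\le\delta^{1-\alpha}|x-y|^{-n-\alpha}.
\end{equation}
It is real and symmetric, and $\int T_0(x,y)\,dy=\sigma(0)=0$.

Next we choose eigenfunctions. Let $\phi$ be a real even Schwartz function with $\|\phi\|_2=1$, whose Fourier transform is supported in $\{\frac12<|\xi|<1\}$. For integers $j$ with $2^{-j}\le\delta$, set
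\[
e_j(x)=\sqrt2\,\cos(\xi_0\cdot x)\,2^{-jn/2}\phi(2^{-j}x).
\]
The Fourier transforms of these functions have disjoint supports, all contained in $B(\xi_0,\delta)\cup B(-\xi_0,\delta)$. Thus the $e_j$ are orthonormal, have integral zero, and satisfy
\begin{equation}\label{eq:ej}
\bigl((-\Delta)^{\alpha/2}+T_0\bigr)e_j=e_j,\qquad\|e_j\|_q\lesssim2^{jn(1/q-1/2)}\quad(1\le q\le\infty).
\end{equation}

We couple these eigenfunctions in long chains. Let
\[
a_k=2\cdot k!+2,\qquad b_k=2\cdot(k+1)!,\qquad N_k=b_k-a_k+1,\qquad\theta_k=\delta2^{-\alpha b_k},
\]
for all $k\ge2$ with $2^{-a_k}\le\delta$. The intervals $[a_k,b_k]$ are disjoint, $N_k$ is odd, and $a_k/b_k\to0$. Let $T_1$ have the real symmetric kernel
\[
T_1(x,y)=\sum_k\theta_k\sum_{a_k\le j<b_k}\bigl(e_j(x)e_{j+1}(y)+e_{j+1}(x)e_j(y)\bigr).
\]
The term with index $j$ in the inner sum is $\lesssim2^{-jn}(1+2^{-j}|x-y|)^{-n-1}$, and its coefficient is at most $\delta2^{-\alpha j}$. Since $\alpha<1$,
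\begin{equation}\label{eq:T1}
|T_1(x,y)|\lesssim\delta\sum_{j\ge0}2^{-j(n+\alpha)}(1+2^{-j}|x-y|)^{-n-1}\lesssim\delta(1+|x-y|)^{-n-\alpha}.
\end{equation}
The same majorant allows us to integrate term by term, so $\int T_1(x,y)\,dy=0$.

The operator $T=T_0+T_1$ is bounded and self-adjoint by Schur's test. Its kernel is continuous and has integral zero in each variable, so
\[
\langle Tf,f\rangle=-\frac12\iint|f(x)-f(y)|^2T(x,y)\,dx\,dy.
\]
Consequently $L=(-\Delta)^{\alpha/2}+T$ is the operator of the form \eqref{eq:form}, with
\[
a(x,y)=1-c^{-1}|x-y|^{n+\alpha}T(x,y).
\]
By \eqref{eq:T0} and \eqref{eq:T1} we have $|a-1|\lesssim\delta^{1-\alpha}$. We fix $\delta$ so small that $|a-1|\le\varepsilon$. Part (a) now follows from Example \ref{ex:stable}. From here on, constants may depend on $\delta$.

For (b) we may assume, by duality, that $1<p<2$. The span of $e_{a_k},\dots,e_{b_k}$ is invariant under $L$. On this span $L$ acts as $I+\theta_kJ$, where $J$ is the adjacency matrix of a path with $N=N_k$ vertices. The eigenvalues of $J$ are $2\cos(\pi l/(N+1))$ for $1\le l\le N$. As $N$ is odd, zero is a simple eigenvalue, with unit eigenvector
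\[
\sqrt{2/(N+1)}\,(1,0,-1,0,\dots,\pm1).
\]
All other eigenvalues have modulus at least $2\sin(\pi/(N+1))>1/N$.

Take $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$, and let $F_k(\lambda)=\zeta(N_k(\lambda-1)/\theta_k)$. On the span under consideration, $F_k(L)$ is the projection onto the eigenvector above. Hence
\[
|\langle F_k(L)e_{a_k},e_{b_k}\rangle|=\frac2{N_k+1},\qquad\|F_k\|_{C^s}\lesssim\bigl(N_k2^{\alpha b_k}\bigr)^s.
\]
Let $Y$ be the Banach space of functions in $C^s$ that are supported in $[\frac12,2]$. It contains every $F_k$. Consider the continuous linear functionals
\[
\Lambda_k(F)=\frac{\langle F(L)e_{a_k},e_{b_k}\rangle}{\|e_{a_k}\|_p\,\|e_{b_k}\|_{p'}},\qquad F\in Y.
\]
Testing on $F_k$, and using \eqref{eq:ej} and $N_k\le b_k$, we find that
\[
\|\Lambda_k\|\gtrsim b_k^{-1-s}\,2^{(b_k-a_k)n(1/p-1/2)-\alpha sb_k}.
\]
This tends to infinity, because $a_k/b_k\to0$ and $\alpha s<n(1/p-1/2)$. By the uniform boundedness principle there is $F\in Y$ with $\sup_k|\Lambda_k(F)|=\infty$. For this $F$, the operator $F(L)$ is not bounded on $L^p$.

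For (c), choose $p>1$ so close to $1$ that $s<\frac n\alpha(\frac1p-\frac12)$, and take $F$ from (b). The operator $F(L)$ is bounded on $L^2$. If it were of weak type $(1,1)$, it would be bounded on $L^p$ by the Marcinkiewicz theorem.
\end{proof}

\end{document}
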